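\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dd{\mathrm{d}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Imm{Im}
\DeclareMathOperator\diag{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Spectral Criterion for the Variance of Even Chaoses of Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Gass's criterion for the positivity or the cancellation of the variance of an even chaotic component of a local functional of a stationary vector-valued Gaussian field. Both halves of the criterion rest on one polarization inequality for matrices. Positivity then follows from Cauchy--Schwarz on a grid of cubes, and cancellation from dominated convergence. For spectral measures carried by a hypersurface, the same argument lowers the required regularity of the density from $C^1$ to $H^{1/2}$, and the exponent $1/2$ is sharp. For the second chaos of the nodal volume of random waves in dimension at most four, no regularity is needed.
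\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The general setting}

Let $X:\R^d\to\R^n$ be a measurable, centered, stationary Gaussian field. Its covariance $\Omega(v)=\E[X(v)X(0)^T]$ is assumed continuous and non-degenerate, and we choose coordinates in which $\Omega(0)=\Id$. Given $f:\R^n\to\R$ with $\E[f(X(0))^2]<\infty$ and a real function $\phi$, consider
\[Z_\lambda(\phi)=\lambda^{-d/2}\int_{\R^d}\phi(v/\lambda)\,f(X(v))\,\dd v.\]
Under integrability conditions on $\Omega$, theorems of Breuer--Major type \cite{BM83,Arc94} give a Gaussian limit for the centered variable as $\lambda\to\infty$. They do not say whether the limit is degenerate. For the zeros of a process on the line, Lachi\`eze-Rey \cite{Lac20} and Assaf, Buckley and Feldheim \cite{ABF21} obtained general lower bounds on the variance from the second chaos. In the other direction, the nodal length of planar random waves has the unexpectedly small variance found by Berry \cite{Ber02}, which reflects a cancellation of that chaos. Gass \cite{Gas25} explained both behaviors by a single spectral criterion, valid in all dimensions and for every even chaos. Our purpose is to give a short and self-contained proof of this criterion.

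\medskip
We write $\|\cdot\|$ for the Euclidean norm of vectors and the Frobenius norm of matrices. The Hermite tensors $H^m(x)$ are the symmetric $m$-tensors defined by
\[e^{a\cdot x-\|a\|^2/2}=\sum_{m\geq0}\frac1{m!}\langle a^{\otimes m},H^m(x)\rangle .\]
The $m$-th chaotic coefficient of $f$ is $f_m=\E[f(X(0))H^m(X(0))]$. The $m$-th chaotic component of $Z_\lambda(\phi)$ is
\[Z^{(m)}_\lambda(\phi)=\frac{\lambda^{-d/2}}{m!}\int_{\R^d}\phi(v/\lambda)\,\langle f_m,H^m(X(v))\rangle\,\dd v .\]
Only the symmetric tensor $f_m$ is used below, so our results also cover singular functionals such as nodal volumes.

Let $\hat\phi(\xi)=\int\phi(v)e^{-2i\pi\xi\cdot v}\dd v$, and set
\[\gamma=|\hat\phi|^2,\qquad \gamma_\lambda(\xi)=\lambda^d\gamma(\lambda\xi),\qquad \gamma^+(\xi)=\sup_{\|\zeta\|\geq\|\xi\|}\gamma(\zeta).\]
Throughout, $\phi$ is a \emph{test function} in the sense of \cite{Gas25}: $\phi\in L^1\cap L^2$, $\|\phi\|_2=1$ and $\gamma^+\in L^1$. The function $\gamma$ is then even, continuous and integrable. For lower bounds we also need $\gamma(0)>0$, that is $\int\phi\neq0$. This is part of the setting of \cite{Gas25}, where $\gamma(0)=1$ is taken for granted, and it cannot be dropped (Remark \ref{rem:mean}).

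\subsection{The cancellation criterion}

By the Bochner--Cram\'er theorem \cite{Cra40}, $\Omega(v)=\int e^{2i\pi\xi\cdot v}\dd\mu(\xi)$ for a finite measure $\mu$ with values in the positive semi-definite Hermitian matrices. Fix $q\geq1$. Let $\mu^{*q}$ be the image of $\mu\otimes\dots\otimes\mu$ under $(\xi_1,\dots,\xi_q)\mapsto\xi_1+\dots+\xi_q$. Its values are positive semi-definite, since tensor products preserve positivity, and
\begin{equation}\label{eq:K}
K(v):=\Omega(v)^{\otimes q}=\int e^{2i\pi\xi\cdot v}\,\dd\mu^{*q}(\xi).
\end{equation}
The space of symmetric $q$-tensors is stable under $K(v)$, hence under $\mu^{*q}$. We restrict both to this space and write them as matrices in a real orthonormal basis. (The proofs are identical on the full tensor power.) Splitting its indices into two groups of $q$ turns $f_{2q}$ into a real symmetric matrix $A$ on the same space. Its \emph{isotropic cone} is the set of complex vectors
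\[C(f_{2q})=\{w \mid w^*Aw=0\}.\]

A \emph{representation} of $\mu^{*q}$ is an identity $\dd\mu^{*q}=\Sigma\,\dd\nu$, where $\nu$ is a $\sigma$-finite positive measure and $\Sigma$ is $\nu$-integrable with positive semi-definite values. The finite measure $\nu=\Tr\mu^{*q}$ always provides one. The \emph{image} $\Imm(\mu^{*q})$ is the smallest closed set that contains $\Imm\Sigma(\xi)$ for $\nu$-almost every $\xi$. It does not depend on the representation, because the density with respect to $\Tr\mu^{*q}=(\Tr\Sigma)\,\nu$ is $\Sigma/\Tr\Sigma$. As the cone is closed,
\begin{equation}\label{eq:image}
\Imm(\mu^{*q})\subset C(f_{2q})\quad\Longleftrightarrow\quad \Imm\Sigma(\xi)\subset C(f_{2q})\ \text{ for $\nu$-a.e. }\xi .
\end{equation}

\begin{theorem}[{Gass \cite[Theorem 1.4]{Gas25}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\Imm(\mu^{*q})\not\subset C(f_{2q})$ and $\gamma(0)>0$, then
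\[\inf_{\lambda\geq1}\Var(Z_\lambda^{(2q)}(\phi))>0.\]
\item Suppose that $\Imm(\mu^{*q})\subset C(f_{2q})$ and that one of the following holds:
\begin{itemize}
\item[(a)] $\Omega\in L^{2q}(\R^d)$;
\item[(b)] $\mu^{*q}$ has a $C^1$ density with respect to the surface measure of a smooth compact hypersurface.
\end{itemize}
Then
\[\lim_{\lambda\to\infty}\Var(Z_\lambda^{(2q)}(\phi))=0.\]
\end{enumerate}
\end{theorem}

Here is the idea of the proof. The variance is the integral of $\gamma_\lambda(\xi-\zeta)$ against the non-negative kernel
\begin{equation}\label{eq:F}
F(\xi,\zeta)=\Tr\big(A\,\Sigma(\xi)\,A\,\Sigma(\zeta)\big),
\end{equation}
and the inclusion \eqref{eq:image} says that $F$ vanishes on the diagonal. By polarization, $F(\xi,\zeta)$ differs from the mean of $F(\xi,\xi)$ and $F(\zeta,\zeta)$ by at most a constant times $\|\Sigma(\xi)-\Sigma(\zeta)\|^2$. If the inclusion fails, $F$ is therefore bounded below on a product set $E\times E$, and it remains to count close pairs in $E$. If it holds, $F$ is bounded above by a \emph{squared} increment of $\Sigma$, which is small enough for dominated convergence.

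\medskip
Several ingredients come from \cite{Gas25} and are proved again here: the spectral formula for the variance, the interpretation of the diagonal of $F$, and the idea of bounding $F$ below on a product set (Theorem 1.1 and Lemmas 3.3 and 3.10 there). The proof in \cite[Lemmas 3.8--3.12]{Gas25} then goes through the upper and lower densities at the origin of the measure $\mu^{*2q}(f_{2q})$. It transfers them to the variance by a layer-cake argument. The lower density is estimated with Lusin's theorem and a Fourier computation for self-convolutions, and the upper density by subtracting one diagonal value of $F$ and expanding averages of $\Sigma$ over geodesic balls. None of these steps is needed below. Subtracting both diagonal values is what produces a square and removes the geometry. The counting of close pairs is a standard argument on the difference of two independent copies of a random vector; see \cite{AY95} for sharp inequalities of this kind.

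\subsection{Rough densities and random waves}

The proof of case (b) uses the smoothness of the density only through one integral.

\begin{theorem}\label{thm:rough}
Suppose that $\Imm(\mu^{*q})\subset C(f_{2q})$ and that, for some representation,
\begin{equation}\label{eq:energy}
\iint_{\xi\neq\zeta}\frac{\|\Sigma(\xi)-\Sigma(\zeta)\|^2}{\|\xi-\zeta\|^d}\,\dd\nu(\xi)\dd\nu(\zeta)<\infty .
\end{equation}
Then $\Var(Z_\lambda^{(2q)}(\phi))\to0$ as $\lambda\to\infty$.
\end{theorem}

When $d\geq 2$ and $\nu$ is the surface measure of a smooth compact hypersurface, \eqref{eq:energy} says that $\Sigma$ belongs to the Sobolev space $H^{1/2}$. The exponent cannot be lowered (Remark \ref{rem:sharp}).

\medskip
As an illustration, let $Y:\R^d\to\R^k$ be a $C^1$ stationary Gaussian field such that $X=(Y,\nabla Y)$ is standard at each point, and let $\psi$ be the spectral measure of $Y$. One calls $Y$ a \emph{random wave} if $\psi$ is carried by the sphere of radius $\sqrt d/2\pi$. Take
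\[f(y,D)=\tfrac1d\|D\|^2-\|y\|^2 .\]
For $k\leq d$ this is, up to a positive factor, the second chaotic component of the nodal volume of $Y$ \cite[Lemma 4.5]{Gas25}.

\begin{corollary}\label{cor:waves}
If $Y$ is not a random wave and $\gamma(0)>0$, then $\inf_{\lambda\geq1}\Var(Z^{(2)}_\lambda(\phi))>0$. If $Y$ is a random wave, and either $d\leq4$ or $\psi$ has a bounded density on the sphere, then $\Var(Z^{(2)}_\lambda(\phi))\to0$.
\end{corollary}

This contains \cite[Theorem 1.8]{Gas25}, where the density is assumed to be $C^1$. For $d\leq4$ and $\gamma(0)>0$, it shows that the second chaos cancels if and only if $Y$ is a random wave.

\section{Wiener chaos and the spectral form of the variance}

\begin{lemma}\label{lem:var}
For every representation $\dd\mu^{*q}=\Sigma\,\dd\nu$, with $F$ given by \eqref{eq:F},
\[\Var(Z_\lambda^{(2q)}(\phi))=\frac1{(2q)!}\iint\gamma_\lambda(\xi-\zeta)\,F(\xi,\zeta)\,\dd\nu(\xi)\dd\nu(\zeta).\]
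\end{lemma}

\begin{proof}
For $a,b\in\R^n$, the Gaussian Laplace transform gives
\[\E\left[e^{a\cdot X(u)-\|a\|^2/2}\,e^{b\cdot X(v)-\|b\|^2/2}\right]=e^{a\cdot\Omega(u-v)b}.\]
Compare homogeneous terms in $a$ and $b$, and recall that the powers $a^{\otimes 2q}$ span the symmetric $2q$-tensors. We find that $G(v)=\langle f_{2q},H^{2q}(X(v))\rangle$ is centered and that
\[\frac{\E[G(u)G(v)]}{(2q)!}=\langle f_{2q},\Omega(u-v)^{\otimes2q}f_{2q}\rangle=\Tr\big(A\,K(u-v)\,A\,K(u-v)^T\big).\]
Since $K$ is real, $K^T=K^*$. By \eqref{eq:K}, the last expression is therefore
\[\iint e^{2i\pi(\xi-\zeta)\cdot(u-v)}F(\xi,\zeta)\,\dd\nu(\xi)\dd\nu(\zeta).\]
Multiply by $\lambda^{-d}\phi(u/\lambda)\phi(v/\lambda)/(2q)!$ and integrate in $u$ and $v$. Fubini's theorem applies because $\phi$ and $\Sigma$ are integrable, and the exponential integrates to $\gamma_\lambda(\xi-\zeta)/(2q)!$.
\end{proof}

\section{Positive matrices and approximation of unity}

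\subsection{A polarization inequality}

\begin{lemma}\label{lem:F}
For all $\xi,\zeta$:
\begin{itemize}
\item[(i)] $F(\xi,\zeta)\geq0$;
\item[(ii)] $F(\xi,\xi)=0$ if and only if $\Imm\Sigma(\xi)\subset C(f_{2q})$;
\item[(iii)] $\big|F(\xi,\xi)+F(\zeta,\zeta)-2F(\xi,\zeta)\big|\leq\|A\|^2\,\|\Sigma(\xi)-\Sigma(\zeta)\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=\Sigma(\xi)$ and $T=\Sigma(\zeta)$. Then $F(\xi,\zeta)=\|S^{1/2}AT^{1/2}\|^2$, which gives (i). The Hermitian matrix $S^{1/2}AS^{1/2}$ is zero if and only if its quadratic form is zero, that is, if and only if $w^*Aw=0$ on $\Imm S^{1/2}=\Imm S$. This gives (ii). The left side of (iii) equals $|\Tr(A(S-T)A(S-T))|$, which is at most $\|A(S-T)\|^2\leq\|A\|^2\|S-T\|^2$.
\end{proof}

\subsection{Mass near the diagonal}

If $\gamma(0)>0$, we fix by continuity a number $\delta>0$ such that $\gamma(z)\geq\gamma(0)/2$ for $\|z\|\leq\delta$.

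\begin{lemma}\label{lem:cubes}
Assume that $\gamma(0)>0$. Let $\nu$ be a finite measure and $E$ a Borel subset of a cube of diameter $\delta$. For all $\lambda\geq1$,
\[\iint_{E\times E}\gamma_\lambda(\xi-\zeta)\,\dd\nu(\xi)\dd\nu(\zeta)\geq2^{-d-1}\gamma(0)\,\nu(E)^2 .\]
\end{lemma}

\begin{proof}
Cut the cube into $N=\lceil\lambda\rceil^d\leq(2\lambda)^d$ equal cubes, and let $E_1,\dots,E_N$ be the resulting partition of $E$. Each $E_j$ has diameter at most $\delta/\lambda$. By Cauchy--Schwarz, the integral is at least
\[\frac{\gamma(0)}2\,\lambda^d\sum_{j=1}^N\nu(E_j)^2\geq\frac{\gamma(0)}2\,\frac{\lambda^d}{N}\,\nu(E)^2.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:dct}
Assume that $F(\xi,\xi)=0$ for $\nu$-a.e. $\xi$ and that $F(\xi,\zeta)\|\xi-\zeta\|^{-d}$ is $\nu\otimes\nu$-integrable off the diagonal. Then $\Var(Z_\lambda^{(2q)}(\phi))\to0$.
\end{lemma}

\begin{proof}
Let $\theta(z)=\|z\|^d\gamma(z)$. On the shell $\|z\|/2\leq\|y\|\leq\|z\|$, which has volume $c_d\|z\|^d$, we have $\gamma^+(y)\geq\gamma(z)$. Hence $c_d\,\theta(z)\leq\int_{\|y\|\geq\|z\|/2}\gamma^+$, so $\theta$ is bounded and tends to zero at infinity. The diagonal does not contribute in Lemma \ref{lem:var}, so that
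\[(2q)!\Var(Z_\lambda^{(2q)}(\phi))=\iint_{\xi\neq\zeta}\theta(\lambda(\xi-\zeta))\,\frac{F(\xi,\zeta)}{\|\xi-\zeta\|^d}\,\dd\nu(\xi)\dd\nu(\zeta).\]
This tends to zero by dominated convergence.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rough}}

\noindent\underline{$\bullet$ Assume that $\Imm(\mu^{*q})\not\subset C(f_{2q})$.}

\medskip
Take $\nu=\Tr\mu^{*q}$. By \eqref{eq:image} and Lemma \ref{lem:F}(i)--(ii), there is $\alpha>0$ such that the set $P=\{\xi\mid F(\xi,\xi)\geq2\alpha\}$ has positive measure. In particular $A\neq0$. Cover $\R^d$ by countably many cubes $Q$ of diameter $\delta$, and the space of matrices by countably many balls $B$ of diameter $\sqrt{2\alpha}/\|A\|$. At least one of the sets $E=P\cap Q\cap\Sigma^{-1}(B)$ has positive measure. By Lemma \ref{lem:F}(iii), $F\geq\alpha$ on $E\times E$. Since $F\geq0$ everywhere, Lemmas \ref{lem:var} and \ref{lem:cubes} give, for all $\lambda\geq1$,
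\[(2q)!\Var(Z_\lambda^{(2q)}(\phi))\geq2^{-d-1}\alpha\,\gamma(0)\,\nu(E)^2>0 .\]

\medskip
\noindent\underline{$\bullet$ Assume that $\Imm(\mu^{*q})\subset C(f_{2q})$.}

\medskip
In any representation, $F(\xi,\xi)=0$ for $\nu$-a.e. $\xi$, by \eqref{eq:image} and Lemma \ref{lem:F}(ii). Lemma \ref{lem:F}(iii) becomes
\begin{equation}\label{eq:square}
F(\xi,\zeta)\leq\tfrac12\|A\|^2\,\|\Sigma(\xi)-\Sigma(\zeta)\|^2\qquad\nu\otimes\nu\text{-a.e.}
\end{equation}
Together with Lemma \ref{lem:dct}, this proves Theorem \ref{thm:rough}.

In case (b), let $\nu$ be the surface measure. A $C^1$ function on a compact hypersurface is Lipschitz for the Euclidean distance, so the integrand in \eqref{eq:energy} is at most $C\|\xi-\zeta\|^{2-d}$. This is integrable because the hypersurface has dimension $d-1>d-2$. Theorem \ref{thm:rough} applies.

In case (a), $K\in L^2$ because $\|K\|\leq\|\Omega\|^q$. By Plancherel's theorem, $\mu^{*q}$ has a density $\Sigma\in L^2$ with respect to Lebesgue measure. Insert \eqref{eq:square} in Lemma \ref{lem:var} and set $\xi=\zeta+z/\lambda$:
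\[(2q)!\Var(Z_\lambda^{(2q)}(\phi))\leq\tfrac12\|A\|^2\int\gamma(z)\,\|\Sigma(\cdot+z/\lambda)-\Sigma\|_{L^2}^2\,\dd z .\]
The integrand is at most $4\|\Sigma\|_{L^2}^2\gamma(z)$, and it tends to zero by continuity of translations in $L^2$. Dominated convergence finishes the proof. \qed

\subsection{Proof of Corollary \ref{cor:waves}}

Write $\dd\psi=\varsigma\,\dd\nu$ with $\nu=\Tr\psi$, so that $\Tr\varsigma=1$. The field $X$ takes values in $\R^k\otimes\R^{1+d}$. With $q=1$ and $w(\xi)=(1,2i\pi\xi)$,
\[\Sigma(\xi)=\varsigma(\xi)\otimes w(\xi)w(\xi)^*,\qquad A=2\,\Id_k\otimes\diag\big(-1,\tfrac1d,\dots,\tfrac1d\big).\]
Consequently
\[F(\xi,\zeta)=4\Tr\big(\varsigma(\xi)\varsigma(\zeta)\big)\Big(\frac{4\pi^2}d\,\xi\cdot\zeta-1\Big)^2 .\]
Thus $F(\xi,\xi)>0$ exactly when $\|\xi\|\neq\sqrt d/2\pi$. The first claim follows from Lemma \ref{lem:F}(ii) and Theorem \ref{thm:main}.

When $\xi$ and $\zeta$ both lie on the sphere, the last bracket equals $-2\pi^2\|\xi-\zeta\|^2/d$. For a random wave we therefore have $F(\xi,\zeta)\|\xi-\zeta\|^{-d}\leq C\|\xi-\zeta\|^{4-d}$. This function is bounded if $d\leq4$, and it is integrable in every dimension if $\nu$ has a bounded density on the sphere. Lemma \ref{lem:dct} gives the second claim. \qed

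\medskip
We end with two examples concerning the hypotheses.

\begin{remark}\label{rem:mean}
Let $d=n=1$, $\Omega(v)=\cos(2\pi v)$ and $f(x)=x^2-1$. Then $\Imm(\mu)=\C$ and $C(f_2)=\{0\}$, while Lemma \ref{lem:var} gives $\Var(Z_\lambda^{(2)}(\phi))=\lambda\gamma(0)+\lambda\gamma(2\lambda)$. This tends to zero for every test function with $\gamma(0)=0$, such as $\one_{[0,1/2]}-\one_{[-1/2,0]}$. The same obstruction is pointed out for zero counts in \cite{Lac20}.
\end{remark}

\begin{remark}\label{rem:sharp}
Let $d=n=2$, let $\sigma$ be the uniform probability measure on the unit circle, and let $I$ be the part of the circle where $\xi_1\xi_2>0$. Take $\mu=2\diag(\one_I,1-\one_I)\,\sigma$ and $f(x)=x_1x_2$. The density of $\mu$ lies in $H^s$ for every $s<1/2$. Moreover $F(\xi,\zeta)=4(\one_I(\xi)-\one_I(\zeta))^2$ vanishes on the diagonal, so $\Imm(\mu)\subset C(f_2)$.

Suppose that $\gamma(0)>0$ and that $\lambda$ is large. Consider the two arcs of length $\delta/(2\lambda)$ on either side of the point $(1,0)$. On their product, $F=4$ and $\gamma_\lambda(\xi-\zeta)\geq\gamma(0)\lambda^2/2$, and this product has measure $(\delta/(4\pi\lambda))^2$. By Lemma \ref{lem:var}, the variance does not tend to zero.
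\end{remark}

\end{document}
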